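# A short proof of the optimal average distortion bound for embedding Euclidean metrics into the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spalding-Jamieson recently proved that every $n$-point Euclidean metric has a non-expansive embedding into the line with average distortion $O(\sqrt{\log n/\log\log n})$, which is optimal. We give a short, self-contained proof. We take a soft maximum of one Gaussian projection over balls of a random radius, and analyse it with Jensen's inequality and two telescoping sums.

## 1. Introduction

Let $X\subset\mathbb R^k$ be a set of $n$ points, with the Euclidean norm. A map $f:X\to\mathbb R$ is *non-expansive* if $|f(x)-f(y)|\le\|x-y\|$ for all $x,y\in X$. Its *average distortion*, a notion introduced by Rabinovich [Ra], is

$$
\operatorname{avd}(f)=\frac{\sum_{x,y\in X}\|x-y\|}{\sum_{x,y\in X}|f(x)-f(y)|}.
$$

By work of Matoušek and Rabinovich [MR], average distortion $O(\sqrt{\log n})$ is always achievable, and $\Omega(\sqrt{\log n/\log\log n})$ is sometimes necessary. Spalding-Jamieson closed this gap.

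**Theorem 1** ([SJ, Theorem 1.1]). *There is a universal constant $C$ such that, for every $k\ge1$, every set $X\subset\mathbb R^k$ of $n\ge3$ points has a non-expansive map $f:X\to\mathbb R$ with*

$$
\operatorname{avd}(f)\le C\sqrt{\frac{\ln n}{\ln\ln n}}.
$$

To our knowledge, the proof in [SJ] is the only previous one. It matches the two tails of a Gaussian projection by a minimum-weight matching, and turns these matchings into a reversible Markov chain. It runs the chain for about $\log n$ steps and bounds the displacement using the Markov type 2 inequality for Hilbert space. It then compares the chain, by a change of measure, with a time-reversed walk driven by shifted Gaussians. Finally, it extracts $f$ by Kantorovich–Rubinstein duality.

**What is new.** We prove Theorem 1 by a direct construction, Lemma 2 below, with no matchings, Markov chains, change of measure or duality. The map $f$ is the distance to an explicitly described subset of $X$. Besides the inequalities of Jensen and Markov, we use only two facts about Gaussians:

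- a standard Gaussian vector $g$ satisfies $\mathbb E\,e^{\langle g,a\rangle}=e^{\|a\|^2/2}$;
- the standard normal density is everywhere less than $1/2$.

Sections 2 and 3 contain the whole proof.

**The idea.** Replace the projection $\langle g,x\rangle$ by a soft maximum of $\langle g,\cdot\rangle$ over a ball around $x$. Moving the centre by 1 raises this value by no more than enlarging the radius by 1 does. The expected effect of enlarging the radius is controlled by the growth of the logarithm of the number of points in the ball. This logarithm grows by at most $\ln n$ in total, so by at most $(\ln n)/J$ on average over $J$ dyadic scales. We can afford radii up to a small power of $\ln n$, so we can take $J$ of order $\ln\ln n$.

**Credit for the ingredients.** Maxima of a Gaussian projection over growing neighbourhoods appear in Rothvoss's exposition [Ro] of the Arora–Rao–Vazirani theorem. Applying Jensen's inequality to a soft maximum is the textbook way to bound a maximum of Gaussians. Random radii and telescoping logarithms of ball sizes are familiar from random partitions [CKR, FRT], and Chang, Naor and Ren [CNR] combine ball growth with Gaussian projections in a different way. The two-case argument of Section 3 is standard [ARV, Ra] and is also used in [SJ].

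## 2. Random intervals

Write $B(x,s)=\{z\in X:\|z-x\|\le s\}$. Fix an integer $J\ge1$, to be chosen at the end, and put

$$
L=\sqrt{\frac{\ln n}{J}},\qquad D=2^{J+1}+96L.
$$

**Lemma 2.** *There are random intervals $I(x)=[u(x),v(x)]$, $x\in X$, such that for all $x,y\in X$:*

*(a) if $\|x-y\|\le1$, then $I(x)$ and $I(y)$ always intersect;*

*(b) if $\|x-y\|\ge D$, then $I(x)$ and $I(y)$ are disjoint with probability at least $1/2$.*

**Proof.** Choose $R$ uniformly from the $J$ numbers $1,2,4,\dots,2^{J-1}$, and then choose $r$ uniformly from the $R$ integers $R,R+1,\dots,2R-1$. Independently, let $g$ be a standard Gaussian vector in $\mathbb R^k$. Put $\beta=L/R$ and define

$$
F_s(x)=\frac1\beta\ln\sum_{z\in B(x,s)}e^{\beta\langle g,z\rangle},
\qquad u(x)=F_r(x),\qquad v(x)=F_{r+1}(x).
$$

Clearly $u\le v$. If $\|x-y\|\le1$, then $B(x,r)\subseteq B(y,r+1)$, so $u(x)\le v(y)$. Likewise $u(y)\le v(x)$. This proves (a). We prove (b) in two steps.

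*Step 1: each interval has expected length at most $3L$.* Fix $x$ and $R$. For $0\le s\le2R$, write

$$
F_s(x)=\langle g,x\rangle+\frac{\ln|B(x,s)|+\ln W_s}{\beta},
\qquad
W_s=\frac1{|B(x,s)|}\sum_{z\in B(x,s)}e^{\beta\langle g,z-x\rangle}.
$$

By Jensen's inequality, $\ln W_s$ is at least the average of the exponents $\beta\langle g,z-x\rangle$, each of which has mean zero. Together with a second use of Jensen's inequality, this gives

$$
0\le\mathbb E_g\ln W_s\le\ln\mathbb E_gW_s\le\frac{\beta^2s^2}{2}\le2L^2.
$$

Since $\beta$ does not depend on $r$, the average over $r$ telescopes:

$$
\mathbb E\big[v(x)-u(x)\,\big|\,R\big]
=\frac1R\,\mathbb E_g\big[F_{2R}(x)-F_R(x)\big]
\le\frac1L\ln\frac{|B(x,2R)|}{|B(x,R)|}+2L.
$$

The average over $R$ telescopes as well:

$$
\mathbb E\big[v(x)-u(x)\big]
\le\frac1{JL}\ln\frac{|B(x,2^J)|}{|B(x,1)|}+2L
\le\frac{\ln n}{JL}+2L=3L. \tag{1}
$$

*Step 2: distant points rarely have close left endpoints.* Let $\|x-y\|\ge D$ and $w=(x-y)/\|x-y\|$. Condition on $R$, $r$ and the component of $g$ orthogonal to $w$. The only remaining randomness is the standard normal variable $t=\langle g,w\rangle$.

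The gradient of $u(x)$ with respect to $g$ is a convex combination of the points of $B(x,r)$, so it lies within distance $r$ of $x$. The same holds for $y$. As $r<2^J$,

$$
\frac{d}{dt}\big(u(x)-u(y)\big)\ge\langle w,x-y\rangle-2r\ge D-2^{J+1}=96L.
$$

Hence the values of $t$ for which $|u(x)-u(y)|\le24L$ form an interval of length at most $1/2$. The density of $t$ is less than $1/2$, so

$$
\Pr\big[\,|u(x)-u(y)|\le24L\,\big]\le\frac14. \tag{2}
$$

If $I(x)$ and $I(y)$ intersect, then either $|u(x)-u(y)|\le24L$, or one of the two intervals is longer than $24L$. By (2), and by Markov's inequality applied to (1), this has probability at most $\frac14+\frac18+\frac18=\frac12$. ∎

## 3. Proof of Theorem 1

Let $\mu$ be the uniform probability measure on $X$. In this section, $\mathbb E$ denotes the average over independent $x,y\sim\mu$. The theorem is invariant under scaling, so assume that $\mathbb E\|x-y\|=4D$.

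We will take $f(x)=\operatorname{dist}(x,A)$ for a nonempty set $A\subseteq X$. This map is non-expansive. It is nonnegative and vanishes on $A$, so counting only the pairs with exactly one point in $A$ gives

$$
\mathbb E|f(x)-f(y)|\ge2\mu(A)\,\mathbb Ef(x). \tag{3}
$$

*Case 1: some ball $B(z,D)$, $z\in X$, has measure at least $1/2$.* Let $A$ be this ball. Averaging the inequality $\|x-y\|\le f(x)+2D+f(y)$ gives $\mathbb Ef(x)\ge D$. By (3), $\operatorname{avd}(f)\le4$.

*Case 2: there is no such ball.* Then at least half of all ordered pairs $(x,y)$ satisfy $\|x-y\|>D$. By Lemma 2(b), we can fix an outcome of the intervals in which $I(x)\cap I(y)=\emptyset$ for at least $1/4$ of the pairs. By symmetry, $v(x)<u(y)$ for at least $1/8$ of the pairs.

Choose a quantile $m$ of $u$ with $\mu\{u>m\}\le\frac1{16}\le\mu\{u\ge m\}$, and put

$$
A=\{u\ge m\},\qquad A'=\{v<m\}.
$$

If $v(x)<u(y)$, then $x\in A'$ or $u(y)>m$. Therefore $\mu(A')\ge\frac18-\frac1{16}=\frac1{16}$.

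The interval of any point of $A'$ is disjoint from the interval of any point of $A$. By Lemma 2(a), $f>1$ on $A'$. Now (3) gives

$$
\mathbb E|f(x)-f(y)|\ge2\mu(A)\mu(A')\ge\frac1{128}.
$$

In both cases,

$$
\operatorname{avd}(f)\le512D=512\left(2^{J+1}+96\sqrt{\frac{\ln n}{J}}\right).
$$

Take $J=\lceil\frac12\ln\ln n\rceil$, which is at least 1 because $n\ge3$. Then

$$
D\le4(\ln n)^{(\ln2)/2}+96\sqrt{\frac{2\ln n}{\ln\ln n}}
=O\!\left(\sqrt{\frac{\ln n}{\ln\ln n}}\right),
$$

since $\ln2<1$. ∎

## 4. Two remarks

**Weights and higher moments.** For every probability measure $\mu$ on $X$ and every $1\le p<\infty$, the same proof gives a set $A$ such that $f=\operatorname{dist}(\cdot,A)$ satisfies

$$
\big(\mathbb E\|x-y\|^p\big)^{1/p}\le512D\,\big(\mathbb E|f(x)-f(y)|^p\big)^{1/p}.
$$

Indeed, Section 3 never uses that $\mu$ is uniform. If the left side is nonzero, scale it to $4D$, and replace (3) by $\mathbb E|f(x)-f(y)|^p\ge2\mu(A)\,\mathbb Ef(x)^p$. In Case 1, Minkowski's inequality gives $\mathbb Ef(x)^p\ge D^p$. In Case 2, we still have $\mathbb Ef(x)^p\ge\mu(A')\ge1/16$.

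The case $p=2$ is the form used for vertex expansion in [SJ], where it is deduced from Theorem 1 through a result of Naor [Na].

**Finding the embedding.** In Case 2, the fraction of pairs with disjoint intervals lies in $[0,1]$ and has mean at least $1/4$. It is therefore at least $1/8$ with probability at least $1/7$. On that event, the argument works with $1/32$ in place of $1/16$. So a single sample of $(R,r,g)$ yields a map with $\operatorname{avd}(f)\le2048D$ with probability at least $1/7$. Computing it takes $O(n^2k)$ operations on real numbers, counting square roots, exponentials and logarithms as single operations.
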